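\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cptwo}{\C\textup{P}^2}
\newcommand{\cpone}{\C\textup{P}^1}
\DeclareMathOperator{\sm}{sm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Lagrangian disk criterion for symplectic isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starkston showed that a symplectic surface in $\cptwo$ is symplectically isotopic to a complex curve exactly when it bounds a certain system of disjoint Lagrangian disks. We give a short proof of both implications. Pinching a surface along Lagrangian disks, smoothing nodes in coordinates, and deforming a union of lines algebraically are all described by an equation $F=\varepsilon\sigma$, and one elementary lemma shows that the choice of equation does not affect the isotopy class. No symplectic normal form at a node is needed, and the only pseudoholomorphic input is Gromov's theorem on lines.
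\end{abstract}
\maketitle

\section{Introduction}

Give $\cptwo$ the Fubini--Study form $\omega$, and call two closed symplectic surfaces \emph{isotopic} if they are joined by a path of embedded symplectic surfaces. The smooth complex curves of degree $d$ lie in a single isotopy class, because the complement of the discriminant is connected. The symplectic isotopy problem asks whether there is any other class in degree $d$. Gromov \cite{Gr} showed that there is none for $d\le 2$, and the bound was raised to $3$ by Sikorav \cite{Sk}, to $6$ by Shevchishin \cite{Sh}, and to $17$ by Siebert and Tian \cite{ST}. Recent preprints treat all degrees (see section \ref{s:earlier}).

In 2017 Starkston characterized the surfaces in the algebraic class by means of Lagrangian disks. This article gives a simpler proof of her theorem.

\begin{definition}
Let $k=d(d-1)/2$. A set of $k$ disjoint simple closed curves on a closed surface is a \emph{$d$-splitting system} if it cuts the surface into $d$ pieces, each a sphere with $d-1$ holes, and any two pieces are adjacent along exactly one of the curves.
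\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{St}}]\label{thm:main}
For an embedded symplectic surface $\Sigma\subset\cptwo$ in the class $d[\cpone]$, the following are equivalent.
\begin{enumerate}
\item There are disjoint embedded Lagrangian disks $D_1,\dots,D_k$ with $D_i\cap\Sigma=\partial D_i$ such that the circles $\partial D_i$ are a $d$-splitting system on $\Sigma$.
\item $\Sigma$ is isotopic to a smooth complex algebraic curve.
\end{enumerate}
\end{theorem}

As in \cite{St}, we pinch $\Sigma$ along the disks to a union of pseudoholomorphic lines, move these to complex lines, and carry a smoothing along. Much of the work in \cite{St} lies in the last step. There the nodes are made $\omega$-orthogonal in families, Darboux charts preserving complex lines are constructed, and three local models are matched with one another and with an algebraic deformation.

All of that can be omitted. The annulus $\{zw=\varepsilon\}$ is symplectic in any chart whose complex structure is tamed by $\omega$. This is an open condition, so it only has to be checked at the node, and such charts can be joined by rescaling and linear interpolation. With this freedom, the pinching and the algebraic deformation become two instances of one construction (Definition \ref{d:pencil}). For the converse, a reflection supplies a Lagrangian disk at the crossing of any two complex lines, whatever their angle.

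Almost complex structures $J$ on $\cptwo$ will always be $\omega$-compatible. A \emph{$J$-line} is an embedded $J$-holomorphic sphere in the class $[\cpone]$. We quote one result beyond textbook symplectic geometry, which is also used in \cite{St}.

\begin{theorem}[Gromov {\cite[2.4.A]{Gr}}]\label{thm:gromov}
Let $J_t$, $t\in[0,1]$, be a smooth path of almost complex structures. Two distinct $J_t$-lines meet at exactly one point, transversally. Two distinct points $p,q$ lie on a unique $J_t$-line $L_t(p,q)$, and this line depends smoothly on $(t,p,q)$.
\end{theorem}

See also \cite{SkD}; the smooth dependence comes from automatic transversality \cite{HLS}. For the converse we need the following classical fact (compare \cite[Proposition 0.3]{ST}), whose proof we recall.

\begin{prop}\label{p:ambient}
If $\Sigma_0$ and $\Sigma_1$ are isotopic, then some symplectomorphism of $\cptwo$ takes $\Sigma_0$ to $\Sigma_1$.
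\end{prop}

\begin{proof}
Write the isotopy as $\varphi_t(\Sigma_0)$ for diffeomorphisms $\varphi_t$ with $\varphi_0=\mathrm{id}$. Put $\omega_t=\varphi_t^*\omega$ and write $\dot\omega_t=d\alpha_t$. By subtracting the differential of a function that vanishes on $\Sigma_0$, arrange that $\alpha_t$ vanishes on the $\omega_t$-complement of $T\Sigma_0$. The field $X_t$ defined by $\iota_{X_t}\omega_t=-\alpha_t$ is then tangent to $\Sigma_0$. Its flow $\psi_t$ preserves $\Sigma_0$ and satisfies $\psi_t^*\omega_t=\omega$. Take $\varphi_1\circ\psi_1$.
\end{proof}

\subsection{Relation to other work}\label{s:earlier}

Besides the overall plan, we take from \cite{St} the rotationally symmetric annuli of section \ref{s:disk}, which we rewrite as zero sets, and the disk $\{w=\bar z\}$ of section \ref{s:converse}, which appears there for orthogonal nodes. Lemma \ref{l:lines} is a version of \cite[Proposition 4.1]{St2}, and we reprove it by the same kind of dimension count. Smoothing a node by cutting off the equation $zw=\varepsilon$ is standard (see for example \cite{MR}), and uniqueness of smoothings of nodal pseudoholomorphic curves goes back to \cite{Sh}. Our contribution is the formulation in Definition \ref{d:pencil} and Lemma \ref{l:smooth}, and the observation that it covers every surface in the argument. It takes the place of sections 2.2, 2.3 and 3.1 of \cite{St}, of the matching arguments in its sections 4 and 5, and of its appeal to the deformation theory of nodal plane curves. We do not discuss the variant \cite[Theorem 1.5]{St} for nodal $\Sigma$.

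A preprint of Li, Li and Sun \cite[Theorem 7.1]{LLS} obtains the much stronger statement that (2) always holds, and its section 20 constructs disjoint Lagrangian disks. That proof, in sections 5--7 of \cite{LLS}, continues pseudoholomorphic curves across singular limits by an induction on singularities. Its authors credit an earlier solution for smooth surfaces to a preprint of Gu, which we have not seen. Neither work is used here.

\section{Models for pinching and smoothing}

A \emph{nodal curve} is a pair $(S,J)$, where $S\subset\cptwo$ is a closed immersed surface with $J$-invariant tangent planes whose only self-intersections are transverse double points, the \emph{nodes}. A \emph{nodal chart} at a node $p$ is a smooth $\C^2$-valued chart $(z,w)$ centered at $p$, in which $S=\{zw=0\}$, and whose differential at the single point $p$ is $J$-complex linear.

\begin{definition}\label{d:pencil}
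A \emph{pencil} for $(S,J)$ consists of an open set $U\subset \cptwo$ containing the nodes and two smooth sections $F,\sigma$ of a complex line bundle over $U$, such that
\begin{enumerate}
\item[(a)] $F$ vanishes exactly on $S\cap U$, transversally away from the nodes, and $\sigma$ has compact support in $U$;
\item[(b)] near each node, $\sigma\neq0$ and $F/\sigma=zw$ in some nodal chart.
\end{enumerate}
The \emph{members} of the pencil are the sets
$$S(\varepsilon)=(S\setminus U)\cup\{F=\varepsilon\sigma\},\qquad \varepsilon> 0.$$
\end{definition}

\subsection{Near a Lagrangian disk}\label{s:disk}

We first show that a surface bounding Lagrangian disks is, up to isotopy, a member of a pencil.

\begin{lemma}\label{l:pinch}
Let $\Sigma$ be an embedded symplectic surface, and let $D_i$ be finitely many disjoint embedded Lagrangian disks with $D_i\cap\Sigma=\partial D_i$. Then there is a nodal curve $(S,J)$ with a pencil whose members $S(\varepsilon)$, $0<\varepsilon\le1$, are embedded symplectic surfaces isotopic to $\Sigma$. Topologically, $S$ is obtained from $\Sigma$ by collapsing each $\partial D_i$ to a node, the two sides of the circle becoming the two branches.
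\end{lemma}

\begin{proof}
We work in disjoint neighborhoods of the disks. Let $D$ be one of them. By Weinstein's neighborhood theorem there are coordinates $x,y\in\R^2$ near $D$ with
$$\omega=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad D=\{|x|\le1,\ y=0\}.$$
(The boundary causes no trouble. Start from a chart that is symplectic at the points of $D$, and apply Moser's argument with the radial primitive, which vanishes at those points.) Where $x\ne0$ we also have the coordinates
$$\theta=\arg x,\qquad \mu=x_1y_2-x_2y_1,\qquad a=\log|x|,\qquad b=x\cdot y.$$
Since $y\cdot dx=\mu\,d\theta+b\,da$, we have $\omega=d\theta\wedge d\mu+da\wedge db$.

\emph{Straightening.} We first make $\Sigma$ agree near $D$ with the cylinder $Z=\{a=b=0\}$. Along $\partial D$ the vector $\partial_\theta$ is tangent to the symplectic surface $\Sigma$, so $d\mu=\omega(\partial_\theta,\cdot)$ is nonzero on $T\Sigma$. Near $\partial D$, therefore, $\Sigma$ is a graph $(a,b)=g(\theta,\mu)$ with $g(\theta,0)=0$. Take a cutoff $\beta\colon\R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ near $0$, and put
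$$g_t=\bigl(1-t\beta(\mu/\delta)\bigr)g,\qquad 0\le t\le 1.$$
On $|\mu|\le\delta$ both $g$ and $\partial_\theta g$ are $O(\delta)$, so $\partial_\theta g_t=O(\delta)$ and $\partial_\mu g_t=O(1)$. On this part of the graph of $g_t$,
$$\omega=(1+\det dg_t)\,d\theta\wedge d\mu=(1+O(\delta))\,d\theta\wedge d\mu .$$
For small $\delta$ the graphs thus give an isotopy of $\Sigma$. It creates no new intersections with $D$, because $\mu=0$ on $D$. We may now assume that $\Sigma$ agrees with $Z$ near $\partial D$, and hence throughout $U=\{|x|<1+\eta,\ |y|<\eta\}$ for some small $\eta>0$.

\emph{The pencil.} Choose a smooth nondecreasing $h\colon[0,\infty)\to[0,1]$ with $h(r)=r^2$ near $0$ and $h(r)=1$ for $r\ge\eta/2$. Choose a cutoff $\kappa(x)\in[0,1]$ supported in $|x|<1+\eta$ and equal to $1$ for $|x|\le1$. On $U$ set
$$F=|x|^2-h(|y|)+2i\,x\cdot y,\qquad \sigma=\kappa(x)\bigl(1-h(|y|)\bigr).$$
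For $0\le\varepsilon\le1$ the equation $F=\varepsilon\sigma$ forces $|x|\le1$, so its solution set is
$$A_\varepsilon=\{x\cdot y=0,\ \ |x|^2=\varepsilon+(1-\varepsilon)h(|y|)\}.$$
Thus $A_1=\Sigma\cap U$, and $A_\varepsilon$ agrees with $\Sigma$ where $|y|\ge\eta/2$. We parametrize $A_\varepsilon$ by
$$x=R(s)(\cos\theta,\sin\theta),\qquad y=s(-\sin\theta,\cos\theta),\qquad R(s)=\sqrt{\varepsilon+(1-\varepsilon)h(|s|)},$$
with $|s|<\eta$. Wherever $R>0$ this is an embedding with $b=0$ and $\mu=sR$, and it pulls $\omega$ back to $(R+sR')\,d\theta\wedge ds$. This is an area form because $sR'\ge0$. So the $A_\varepsilon$ with $\varepsilon>0$ form a smooth family of symplectic annuli. For $\varepsilon=0$ the circle $s=0$ collapses to the origin, and $A_0$ is symplectic elsewhere. Let $S$ be the result of replacing $A_1$ by $A_0$ near every disk.

At a point of $A_0$ other than the origin we have $x\neq0$, and $dF$ takes the values $2|x|^2$ and $2i|x|^2$ on the vectors $(x,0)$ and $(0,x)$. This gives (a). Near the origin, in the coordinates $\zeta_j=x_j+iy_j$, we have $F=\zeta_1^2+\zeta_2^2$ and $\sigma=1-|y|^2$. So $S$ is a pair of complex lines there, and $F/\sigma=zw$ for
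$$z=(\zeta_1+i\zeta_2)/\sqrt\sigma,\qquad w=(\zeta_1-i\zeta_2)/\sqrt\sigma .$$
This gives (b), provided $J$ is the complex structure of $(\zeta_1,\zeta_2)$ at each node.

To find such a $J$, use a partition of unity to choose a metric which is Euclidean in $(x,y)$ near each node, and for which $TS$ is perpendicular to its $\omega$-complement. The compatible $J$ obtained from this metric by polar decomposition preserves $TS$ and is standard near the nodes.
\end{proof}

\subsection{Near a node}

Next we show that the small members of a pencil do not depend on the choices made.

\begin{lemma}\label{l:smooth}
For any pencil for a nodal curve $(S,J)$ and all small $\varepsilon>0$, the section $F-\varepsilon\sigma$ is transverse to zero and $S(\varepsilon)$ is an embedded symplectic surface. Its isotopy class, denoted $\sm(S,J)$, depends neither on the small number $\varepsilon$ nor on the pencil, and is constant along smooth paths $(S_t,J_t)$ of nodal curves.
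\end{lemma}

\begin{proof}
The complex structure of a nodal chart equals $J$ at the node. Hence there is a coordinate ball about each node on which this structure is tamed by $\omega$ and (b) holds. In this ball $S(\varepsilon)$ is the regular level set $\{zw=\varepsilon\}$, which is complex in the chart and therefore symplectic. On the compact set obtained from the support of $\sigma$ by removing the open balls of half the radius, $F$ is transverse to zero with symplectic zero set. This is a $C^1$-open condition, so it also holds for $F-\varepsilon\sigma$ when $\varepsilon$ is small. Outside the support of $\sigma$ we have $S(\varepsilon)=S$. Thus the $S(\varepsilon)$, $0<\varepsilon\le\varepsilon_0$, form a smooth family of embedded symplectic surfaces.

Suppose that the curve, the pencil and the charts in (b) depend smoothly on $t\in[0,1]$, with $\sigma$ compactly supported in the total space of the family. By compactness, the radii and $\varepsilon_0$ can be chosen independently of $t$. Hence
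\begin{equation}\label{e:family}
\text{the isotopy class of the small members is constant in any such family.}
\end{equation}
We apply this three times.

First, given a pencil, let $B$ be a union of disjoint small coordinate balls about the nodes on which (b) holds, and let $\chi$ be a cutoff supported in $B$ and equal to $1$ near the nodes. Deform $\sigma$ through $(1-t+t\chi)\sigma$. The members at $t=1$ are those of the \emph{chart pencil}
$$(U,F,\sigma)=(B,\,zw,\,\chi).$$
Since $B$ may be arbitrarily small, the class depends only on the germs of the nodal charts. Note that any smooth path of nodal charts gives a smooth path of chart pencils, by using a fixed small radius and a fixed function $\chi(z,w)$.

Second, let $(z,w)$ and $(z',w')$ be nodal charts at the same node. Exchanging $z$ and $w$ does not change $zw$, so assume that $z$ and $z'$ vanish on the same branch. At the node, $dz$ and $dz'$ are complex linear forms with the same kernel, and so are $dw$ and $dw'$. After multiplying $z$ and $w$ by constants, which we reach along paths in $\C^*$, the two charts have the same differential at the node. Each pair $(1-t)(z,w)+t(z',w')$ then has this same differential, and its two components vanish on the respective branches. These pairs form a path of nodal charts on a small neighborhood. So the class is independent of the pencil.

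Third, along a path $(S_t,J_t)$ the nodes and their branches move smoothly, so there are charts $(z_t,w_t)$, smooth in $t$, in which the branches are the coordinate planes. At the node $J_t$ preserves both planes. Real linear changes of $z_t$ and of $w_t$, smooth in $t$, therefore turn these into nodal charts, and \eqref{e:family} applies once more.
\end{proof}

\section{Line arrangements}

An \emph{arrangement of degree $d$} is a pair $(S,J)$ in which $S$ is a union of $d$ distinct $J$-lines, no three through a point. It is a nodal curve by Theorem \ref{thm:gromov}. We call it \emph{complex} if $J$ is the standard complex structure, in which case the $J$-lines are the projective lines.

\begin{lemma}\label{l:lines}
Every arrangement $(S,J)$ is joined to a complex one by a piecewise smooth path of arrangements.
\end{lemma}

\begin{proof}
The space of compatible almost complex structures is contractible, so there is a smooth path $J_t$ from $J$ to the standard structure. Write $S=\bigcup_{i=1}^d L_0(p_i,q_i)$. A small motion of the $2d$ points moves $S$ through arrangements, so we are free to perturb them. We do so in order.

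Suppose that the lines $L_t(p_i,q_i)$ with $i<m$ form an arrangement for every $t$, with nodes $n_j(t)$. Perturb first $p_m$ and then $q_m$ so that
$$p_m\notin\bigcup_{t,\ i<m}L_t(p_i,q_i),\qquad q_m\notin\bigcup_{t,\ j}L_t\bigl(p_m,n_j(t)\bigr).$$
This is possible because each excluded set is a finite union of smooth images of $[0,1]\times S^2$, and so has measure zero. For every $t$, the line $L_t(p_m,q_m)$ differs from the earlier lines by the first condition. It misses $n_j(t)$ by the second, since otherwise it would equal $L_t(p_m,n_j(t))$. When $m=d$ we have the required path.
\end{proof}

\begin{prop}\label{p:key}
For every arrangement $(S,J)$ of degree $d$, the class $\sm(S,J)$ is the isotopy class of the smooth complex curves of degree $d$.
\end{prop}

\begin{proof}
By Lemmas \ref{l:smooth} and \ref{l:lines} we may assume that the arrangement is complex. It is then the zero set of a product of linear forms $P=\ell_1\cdots\ell_d$. Let $Q$ be a form of degree $d$ that is nonzero at the nodes. In affine coordinates near the node $\ell_i=\ell_j=0$ we have $P/Q=u\ell_i\ell_j$ with $u$ holomorphic and nonzero, and $(z,w)=(u\ell_i,\ell_j)$ is a nodal chart. So the sections $P$ and $Q$ of $\mathcal O(d)$ over $U=\cptwo$ form a pencil. By Lemma \ref{l:smooth}, its small members $\{P=\varepsilon Q\}$ are smooth complex curves of degree $d$.
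\end{proof}

\section{From Lagrangian disks to an isotopy}

We can now prove that (1) implies (2) in Theorem \ref{thm:main}.

\begin{proof}
Lemma \ref{l:pinch} gives a nodal curve $(S,J)$ with $\Sigma\in\sm(S,J)$. The collapsed circles form a $d$-splitting system, so $S$ is a union of $d$ embedded $J$-holomorphic spheres, any two of which meet at exactly one point, a node. Their degrees $d_i$ are positive because their areas are, and $d_id_j=1$ for $i\ne j$. Hence every $d_i$ equals $1$; when $d=1$ this holds by hypothesis. So $(S,J)$ is an arrangement of degree $d$, and by Proposition \ref{p:key} the surface $\Sigma$ is isotopic to a smooth complex curve.
\end{proof}

\section{The reverse implication}\label{s:converse}

It remains to prove that (2) implies (1).

\begin{proof}
Let $(S,J)$ be a complex arrangement of degree $d$. If $\Sigma$ satisfies (2), then $\Sigma\in\sm(S,J)$ by Proposition \ref{p:key}. Property (1) is invariant under isotopy by Proposition \ref{p:ambient}. So it suffices to verify (1) for the small members of one pencil for $(S,J)$.

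Let $p$ be a node. After a unitary change of homogeneous coordinates, $p$ is the origin of an affine chart $\C^2$ in which $\omega$ is a positive multiple of $i\partial\bar\partial\log(1+|v|^2)$. Let $e_1,e_2$ be unit vectors spanning the two lines through $p$, and define a nodal chart by $v=ze_1+we_2$. The function
$$|v|^2=|z|^2+|w|^2+2\operatorname{Re}\bigl(z\bar w\langle e_1,e_2\rangle\bigr)$$
is preserved by the antiholomorphic involution $(z,w)\mapsto(\bar w,\bar z)$. This involution therefore takes $\omega$ to $-\omega$, and its fixed plane $\{w=\bar z\}$ is Lagrangian.

Take a chart pencil $(B,zw,\chi)$ for these charts, and about each node $p$ fix a closed coordinate ball $B_p$ on which $\chi=1$. For small $\varepsilon$ the Lagrangian disks
$$D_p=\{w=\bar z,\ |z|^2\le\varepsilon\}$$
lie in the interiors of the balls $B_p$, and so are disjoint. Since $zw=|z|^2$ on $D_p$, this disk meets the annulus $S(\varepsilon)\cap B_p=\{zw=\varepsilon\}\cap B_p$ exactly in $\partial D_p$. That circle cuts the annulus into the two collars $|z|\ge|w|$ and $|z|\le|w|$.

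Outside the balls $B_p$, the surface $S(\varepsilon)$ is a $C^1$-small perturbation of $S$. There it consists of $d$ disjoint spheres with $d-1$ holes each, one for each line. The two collars in $B_p$ are attached to the pieces belonging to the two lines through $p$. Any two lines share exactly one node, so the circles $\partial D_p$ form a $d$-splitting system on $S(\varepsilon)$.
\end{proof}

\end{document}
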